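# Integrable many-body problems in an external field: the complete list

Claude

*Autonomous unpublished manuscript*

*Abstract*

We determine all *integrable* Hamiltonians for $N\ge3$ equal particles on a line or a circle, with an analytic pair potential that is singular at collisions (and, on the line, bounded at infinity) and an *arbitrary* analytic external potential. The integrals are polynomials in the momenta with constant leading coefficients, of *any degree*. The only such models are those of Calogero, Moser, Sutherland and Inozemtsev. We also show that the matrix equation $\ddot U=\Phi(U)$ has no higher gauge invariant integral of this kind unless $\Phi$ is a polynomial of degree at most three.

## I. Introduction

Few integrable problems are known in which $N$ equal particles move in one dimension under a singular pair potential and an external potential. The pair potential is essentially always the Weierstrass function or one of its degenerations [1, 2]. The rational one tolerates a quartic external potential, and the hyperbolic and trigonometric ones tolerate two harmonics [4, 5]. These models were found by postulating a Lax pair or a matrix model. For reviews see [3, 6].

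Calogero and Langmann [7] compare two ways of extracting many-body problems from the matrix equation $\ddot U=\Phi(U)$. One reduction of this equation gives their goldfish model. Another, which they attribute to Veselov, works for every $\Phi$ and gives particles with inverse square pair potential, subject to the external force $\Phi$. They remark that no solvable case is known beyond a cubic $\Phi$. They also raise the problem of deciding conclusively whether the supply of such models has run out.

Earlier converse results restrict either the integrals or the potentials. A *cubic* integral forces the Weierstrass potential [8, 9]. In the quantum case the potentials are known when there are integrals with prescribed leading parts of degree three or four [10, 11, 6]. Integrals of higher degree have been treated for periodic potentials *without singularities* [12, 13], for finite sums of exponentials [14], and for polynomial and other special classes of pair potentials [15].

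Here we settle the problem for velocity-independent forces, under the hypotheses stated in Section II. Both potentials are unknown functions, the degrees of the integrals are arbitrary, and no method of solution is presupposed.

The results are stated in Section II. The list of models is Theorem 2.1, and the consequence for the matrix equation is Corollary 2.6. In Section III we extract two functional equations from an integral of any degree. In Section IV we solve them, by showing that they put the pair potential on an algebraic group of dimension one. This determines both potentials up to ordinary and trigonometric polynomials. In Section V we restrict these extra terms by following the motion along closed paths in complex time. Section VI lists some open questions.

## II. Main results

We consider the Hamiltonian
$$H=\frac12\sum_{n=1}^Np_n^2+\mathcal V(x),\qquad \mathcal V(x)=\sum_{n<m}u(x_n-x_m)+\sum_{n=1}^NV(x_n),\tag{1}$$
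in the region $x_1>\dots>x_N>x_1-\ell$. The real function $u$ is analytic on $(0,\ell)$ and *singular* at $0$, which means only that it has no analytic continuation to that point. The real function $V$ is analytic on $\mathbb R$. There are two geometries:

* the *line*: $\ell=\infty$, and $u(x)$ is bounded as $x\to\infty$;
* the *circle*: $\ell<\infty$, $u(\ell-x)=u(x)$ and $V(x+\ell)=V(x)$.

*Notation*: a *polynomial integral* is a constant of motion that is polynomial in the momenta, with coefficients analytic on some open set of configurations, however small. Its *leading part* is its homogeneous component of highest degree in $p$. The integral is *standard* if its leading part does not depend on $x$. We call $H$ *integrable* if it has $N$ standard integrals in involution whose leading parts are algebraically independent. No symmetry is required of the integrals. Additive constants in potentials are ignored.

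**Theorem 2.1.** *Let $N\ge3$. The Hamiltonian (1) is integrable if and only if it belongs to the following list, where $g\neq0$. On the line:*

(i) *$u=g/x^2$, and $V$ is a polynomial of degree at most $4$;*

(ii) *$u=g/\sinh^2(ax)$, and either $V=bx$ or $V=\sum_{k=-2}^{2}v_ke^{2kax}$.*

*On the circle:*

(iii) *$u=g/\sin^2(\pi x/\ell)$, and $V=\sum_{k=-2}^{2}v_ke^{2\pi ikx/\ell}$;*

(iv) *$u=g\,\wp(x)$, with least positive real period $\ell$, and $V=0$.* $\boxdot$

*Remark 2.2.* The "if" part is known. Oshima [6] constructs commuting integrals, with their classical limits, for these models. Their leading parts are the elementary symmetric functions of the $p_n$ when $V=0$, and of the $p_n^2$ for the quartic and two-harmonic fields. For $V=bx$ one takes $H$ together with the field-free integrals of degrees $2,\dots,N$ in the centre-of-mass frame. The new statement is the "only if" part. $\boxdot$

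*Remark 2.3.* Some restriction on the integrals is necessary, because repulsive systems have smooth integrals given by their asymptotic momenta (see for instance [19]). Constant leading coefficients are the usual one [6, 10, 11]. By Lemma 3.1 the leading coefficients of any polynomial integral are polynomials in $x$. Hence the integral is automatically standard if they are bounded (on the line) or meromorphic on the configuration torus (on the circle). $\boxdot$

A single integral almost determines the pair potential. Let $\Lambda\subset\mathbb C$ be a discrete subgroup. We write $\wp_\Lambda(x)$ for $1/x^2$ if $\Lambda=0$, for $(\pi/\omega)^2/\sin^2(\pi x/\omega)$ if $\Lambda=\omega\mathbb Z$, and for the Weierstrass function if $\Lambda$ is a lattice. A *$\Lambda$-trigonometric polynomial* is a finite combination of the functions $e^{2\pi ikx/\omega}$, $k\in\mathbb Z\setminus\{0\}$, if $\Lambda=\omega\mathbb Z$. In the other two cases it is zero.

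**Proposition 2.4.** *Let $N\ge3$. Suppose that $H$ has a standard integral whose leading part is not a function of $\sum p_n$ and $\sum p_n^2$. Then, with no assumption of boundedness or periodicity,*
$$u=g\,\wp_\Lambda+T+P,\tag{2}$$
*where $g\ne0$, $T$ is an even $\Lambda$-trigonometric polynomial and $P$ is a polynomial. On the line, $u$ is as in* (i) *or* (ii). $\boxdot$

In the rational case a single integral also determines the external field.

**Theorem 2.5.** *Let $N\ge2$, let $u=g/x^2$ with $g\neq0$, and let $V$ be analytic on some interval. There is a standard integral whose leading part is not a function of $\sum p_n^2$ if and only if $V$ is a polynomial of degree at most $4$.* $\boxdot$

**Corollary 2.6.** *Let $\Phi$ be analytic and $N\ge2$. Suppose that the $N\times N$ matrix equation*
$$\ddot U=\Phi(U)\tag{3}$$
*has a conjugation invariant integral, polynomial in $\dot U$ with analytic coefficients, whose leading part is independent of $U$ and is not a function of $\operatorname{tr}\dot U^2$. Then $\Phi$ is a polynomial of degree at most $3$.* $\boxdot$

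Indeed, the pairs $(U,\dot U)$ conjugate to
$$U_{nm}=x_n\delta_{nm},\qquad \dot U_{nn}=p_n,\qquad \dot U_{nm}=\frac{i}{x_n-x_m}\quad(n\ne m)$$
form an invariant set of (3), on which $x,p$ evolve according to (1) with $u=1/x^2$ and $V'=-\Phi$ (see Section III of [7]). The integral restricts to a standard integral. An invariant polynomial is determined by its values on diagonal matrices, so Theorem 2.5 applies.

## III. Two functional equations

Put $D=p\cdot\partial_x$, and let $F_k$ be the part of $F$ of degree $k$ in $p$, with $F_k=0$ for $k<0$. Then $F$ is an integral if and only if
$$DF_k=\partial_x\mathcal V\cdot\partial_pF_{k+2}\qquad\text{for all }k.\tag{4}$$
We begin with a well-known property of the operator $D$.

**Lemma 3.1.** *Let $F$ be homogeneous of degree $k$ in $p$. The $x$-derivatives of order $k+1$ of its coefficients are fixed linear combinations of the $x$-derivatives of order $k$ of the coefficients of $DF$. In particular, $F$ is polynomial in $x$ if $DF$ is, and has degree at most $k$ in $x$ if $DF=0$.*

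*Proof.* The operators $D$ and $x\cdot\partial_p$ generate an action of $\mathfrak{sl}_2$ on the polynomials in $(x,p)$ of given total degree. Since $D$ lowers the weight $\deg_x-\deg_p$, it is injective in bidegree $(k+1,k)$. Apply this to the Taylor expansion of $F$ at each point. $\boxdot$

**Lemma 3.2.** *Let $\Pi\ne0$ be a subspace of $\mathbb R^N$, and let $DF=G+G'$ with $F$ homogeneous in $p$. Suppose that $G$ depends on $x$ only through its projection $x_\Pi$. Suppose that $G'$ is a finite sum of terms, each annihilated by a power of some $\eta\cdot\partial_x$ with $\eta\not\perp\Pi$. Then $D\tilde F=CG$, where $C$ is a nonzero homogeneous differential operator on $\Pi$ with constant coefficients, and $\tilde F$ is polynomial in $p$ and depends on $x$ only through $x_\Pi$.*

*Proof.* Let $C_1$ be the product of those powers, so that $DC_1F=C_1G$. For $\eta\perp\Pi$ the function $(\eta\cdot\partial_x)C_1F$ is annihilated by $D$, so its degree in $x$ is at most $k=\deg_pF$. Take $C=(\xi\cdot\partial_x)^{k+1}C_1$ with $0\ne\xi\in\Pi$, and $\tilde F=CF$. $\boxdot$

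Write $\mathcal V=\sum_\alpha u_\alpha(\alpha\cdot x)$, where $\alpha$ runs over the vectors $e_n-e_m$ ($n<m$) and $e_n$. Call $\alpha$ *essential* if $u_\alpha$ is not a polynomial. All the $e_n-e_m$ are essential. Put $\partial_\alpha=\alpha\cdot\partial_p$, and let $w$, $W$, $w_\alpha$ be primitives of $u$, $V$, $u_\alpha$.

**Proposition 3.3.** *Let $I$ be a standard integral with leading part $f(p)$.*

(a) *For every essential $\alpha$, the form $\alpha\cdot p$ divides $\partial_\alpha f$.*

(b) *If $f$ is not a function of $\sum p_n$ and $\sum p_n^2$, there is a homogeneous polynomial $J\neq0$ such that*
$$J(\partial_x,\partial_y)\Big\{w(x)w(y)-w(x+y)\big[w(x)+w(y)\big]\Big\}=0.\tag{5}$$

(c) *If $f$ is not a function of $\sum p_n^2$ and $V$ is not a polynomial, there is a homogeneous polynomial $J\ne0$ such that*
$$J(\partial_x,\partial_y)\Big\{w(x-y)\big[W(x)-W(y)\big]\Big\}=0.\tag{6}$$

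*Proof.* Let $d=\deg f$. By (4), $DI_{d-2}=\sum u_\alpha'\,\partial_\alpha f$. Lemma 3.2 with $\Pi=\mathbb R\alpha$ shows that $u_\alpha^{(j)}\partial_\alpha f$ is divisible by $\alpha\cdot p$ for some $j$. This gives (a).

For essential $\beta$ put $f_\beta=\partial_\beta f/(\beta\cdot p)$. By Lemma 3.1, $I_{d-2}-\sum u_\beta f_\beta$ is polynomial in $x$. By (4), $DI_{d-4}$ is therefore the sum of the terms
$$G_{\alpha\beta}=u_\alpha'u_\beta\,\partial_\alpha f_\beta+u_\alpha u_\beta'\,\partial_\beta f_\alpha$$
over unordered pairs of distinct essential vectors, plus terms that are polynomials times functions of a single $\alpha\cdot x$.

Let $\Pi$ be a plane whose rotations do not preserve $f$. Lemma 3.2 gives
$$D\tilde F=C\sum_{\{\alpha,\beta\}\subset\Pi}G_{\alpha\beta}.$$
The component of $p$ orthogonal to $\Pi$ is only a parameter in this equation. We fix it and take a homogeneous part in the remaining component. We may thus assume that $p\in\Pi$ and that $f$ is a binary form which is not rotation invariant. If $\xi^\perp$ denotes $\xi\in\Pi$ turned by a right angle, this means that
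$$J_0(\xi)=(\xi\cdot\partial_pf)(\xi^\perp)\not\equiv0.$$

Now replace $p$ by $\partial_x^\perp$, acting on the coefficients. This sends $D\tilde F$ to zero. On $u_\alpha u_\beta$ the gradient $\partial_x$ acts as $\xi=a\alpha+b\beta$, where $a$ and $b$ denote differentiation of the first and second factor. At $p=\xi^\perp$ we have $\alpha\cdot p=b\delta$ and $\beta\cdot p=-a\delta$, with $\delta=\alpha\cdot\beta^\perp$. The second derivatives of $f$ then cancel, and
$$ab\,\big(a\,\partial_\alpha f_\beta+b\,\partial_\beta f_\alpha\big)(\xi^\perp)=-\frac{\alpha\cdot\beta}{\delta^2}\,J_0(\xi).$$
Since $u_\alpha u_\beta=ab\,(w_\alpha w_\beta)$, we obtain
$$C\,J_0(\partial_x)\sum_{\{\alpha,\beta\}\subset\Pi}\frac{\alpha\cdot\beta}{(\alpha\cdot\beta^\perp)^2}\;w_\alpha w_\beta=0.\tag{7}$$

The rotations of the planes spanned by $e_l-e_n$ and $e_n-e_m$ generate the rotation group of the hyperplane $\sum p_n=0$. In case (b) one of these planes can therefore serve as $\Pi$, and (7) becomes (5). In case (c) one of the planes spanned by $e_n,e_m$ can serve, and (7) becomes (6). Both equations extend by analyticity to their natural domains. $\boxdot$

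*Remark 3.4.* For $J=\partial_x\partial_y(\partial_x-\partial_y)$, equation (5) is the classical functional equation of the Weierstrass function used in [9, 10]. Here neither the order nor the factors of $J$ are known. $\boxdot$

## IV. Solution of the functional equations

Let $\nu$ be the degree of $J$. The singularity of $u$ is used through the following lemma, which we also apply after affine changes of variables.

**Lemma 4.1.** *Let $h$ be analytic on $(0,\epsilon)$ and singular at $0$, and let $\psi,\chi$ be analytic near $(0,y_0)$. If $J(\partial_x,\partial_y)[h(x)\psi+\chi]=0$, then $\psi(0,y)$ is a polynomial of degree less than $\nu$.*

*Proof.* Write $J=\partial_y^kJ_1$, where $J_1$ contains $\partial_x^{\nu-k}$ with a coefficient $c\neq0$. For fixed $y$ the hypothesis is a linear ODE for $h$. Its coefficients and right-hand side are analytic at $0$, and its leading coefficient is $c\,\partial_y^k\psi$. If this did not vanish at $x=0$, then $h$ would be analytic there. $\boxdot$

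### A. The pair potential

We prove Proposition 2.4, starting from (5).

*Step 1: the singularity is a double pole.* The expression in braces in (5) equals
$$x\,w(x)\,\frac{w(y)-w(x+y)}{x}-w(y)\,w(x+y).$$
At $x=0$ the fraction equals $-u(y)$, which is not a polynomial. By Lemma 4.1, $x\,w(x)$ is analytic at $0$. Thus $w+g/x$ is analytic at $0$ for some $g\ne0$, and (5) holds in a complex bidisc $|x|,|y|<\epsilon$. Applying the lemma along $x+y=0$, we also find that
$$w(y)+w(-y)\ \text{ is a polynomial.}\tag{8}$$

*Step 2: an addition theorem.* Let $\mathcal F$ be the field generated by the meromorphic functions of $x$ alone and of $y$ alone on this bidisc. Put $z=x+y$. There are $a_j\in\mathcal F$ such that, for every function $\phi$,
$$J\big\{\phi(z)[w(x)+w(y)]\big\}=\sum_{j=0}^{\nu}a_j\,\phi^{(j)}(z).\tag{9}$$
By Lemma 4.1, if (9) vanishes near a point $(0,y_0)$ with $y_0\ne0$, then $\phi^{(\nu)}=0$. In particular the $a_j$ are not all zero.

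By (5), $\sum a_jw^{(j)}(z)\in\mathcal F$. So there is a least $r\ge0$ such that $w^{(r)}(z)$ lies in the $\mathcal F$-span of $1,w(z),\dots,w^{(r-1)}(z)$, and these are independent over $\mathcal F$. Differentiation gives unique expansions
$$w^{(j)}(z)=\lambda_j+\sum_{i<r}\lambda_{ji}\,w^{(i)}(z),\qquad\lambda_j,\lambda_{ji}\in\mathcal F.$$
By uniqueness $\partial_x-\partial_y$ annihilates the coefficients, so they depend only on $z$. By independence $\sum_ja_j\lambda_{ji}=0$ for each $i$.

Let $\phi$ be any local solution of $\phi^{(r)}=\sum_i\lambda_{ri}\phi^{(i)}$. Then $\phi^{(j)}=\sum_i\lambda_{ji}\phi^{(i)}$ for all $j$, so (9) vanishes and $\phi^{(\nu)}=0$. As this holds for every solution, all $\lambda_{\nu i}$ vanish. Hence the function $v=w^{(\nu)}$ satisfies $v(x+y)\in\mathcal F$.

*Step 3: an algebraic group.* We follow the classical treatment of addition theorems, going back to Weierstrass and Painlevé. By Step 2,
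$$v(x+y)\sum_ih_i(x)k_i(y)=\sum_ig_i(x)k_i(y),$$
with the $k_i$ linearly independent over $\mathbb C$ and the $h_i$ not all zero. Let $\mathcal K_0$ be the field generated by $v$ and its derivatives. Expansion in powers of $y$ turns this identity into a homogeneous linear system for $(h_i,g_i)$ with coefficients in $\mathcal K_0$. It therefore has a nonzero solution in $\mathcal K_0$. In that solution the $h_i$ cannot all vanish, because the $k_i$ are independent.

Repeating the argument in the other variable, we find that $v(x+y)$ is a rational function of finitely many derivatives of $v$ at $x$ and at $y$. This formula continues $v$ meromorphically from any disc about $0$ to the disc of twice the radius, hence to $\mathbb C$. Its expansion in $y$ shows that $\mathcal K_0$ is finitely generated.

Let $\mathcal K$ be the field generated by the functions $h(\pm x)$, $h\in\mathcal K_0$. It is the function field of an irreducible variety $X$. The field generated by the $h(x)$ and $h(y)$, $h\in\mathcal K$, is the function field of $X\times X$, and it contains every $h(x\pm y)$. Addition in $\mathbb C$ thus induces a rational, associative and commutative law on $X$ for which $(a,b)\mapsto(a,a+b)$ is birational.

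By Weil's theorem [16], a variety with such a law is birationally isomorphic, with its law, to a connected commutative algebraic group $G$. The inclusion of $\mathcal K$ in the meromorphic functions defines a meromorphic map $\gamma:\mathbb C\to G$ with Zariski dense image. It is additive where defined, hence holomorphic everywhere. We have $v=\mathbf v\circ\gamma$ for a rational function $\mathbf v$ on $G$, and $d/dx$ acts as an invariant vector field $\xi$.

*Step 4: reduction to dimension one.* Multiply $J$ by $[\partial_x\partial_y(\partial_x-\partial_y)]^\nu$, obtaining an operator $J'$ of order $4\nu$. With $J'$ in place of $J$, equation (5) involves only $v$ and its derivatives. By density it is an identity between rational functions on $G\times G$. We may therefore evaluate it at $(a+\gamma(x),\gamma(y))$ for any $a\in G$. If $w_a$ denotes local $\nu$-fold primitives of $\mathbf v(a+\gamma(\cdot))$, this gives
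$$J'\big\{w_a(x)\,[w(y)-w_a(x+y)]-w(y)\,w_a(x+y)\big\}=0.$$

The polar divisor $Z$ of $\mathbf v$ is not empty, because $v$ has a pole. For generic $a$ in any component of $Z$, the function $w_a$ is singular at $0$. Lemma 4.1 then gives $w_a^{(4\nu)}=w^{(4\nu)}$. By density, $\mathbf v_1=\xi^{3\nu}\mathbf v$ is invariant under translation by $a$.

The stabilizer $G_1$ of $\mathbf v_1$ is thus a closed subgroup containing $Z$. It is proper, since $\mathbf v_1$ is not constant. Hence $G/G_1$ has dimension one, and $\gamma$ identifies it with some $\mathbb C/\Lambda$. Moreover $\mathbf v_1$ is regular outside $G_1$.

So $w^{(4\nu)}$ is rational in $x$, rational in $e^{2\pi ix/\omega}$, or elliptic, and has poles only on $\Lambda$. By Step 1, $w^{(4\nu)}-g\,\wp_\Lambda^{(4\nu-1)}$ has no poles. It is accordingly a polynomial, a Laurent polynomial in $e^{2\pi ix/\omega}$, or a constant. This proves (2), and $T$ is even by (8).

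*Step 5: the two geometries.* The group $\Lambda$ is the set of poles of $u$, so it is stable under complex conjugation. On the line it contains no positive number, hence it is purely imaginary. Boundedness then forces $T=0$ and $P$ constant. This completes the proof of Proposition 2.4.

On the circle we find instead
$$\Lambda\cap\mathbb R=\ell\mathbb Z,\qquad P(\ell-x)=P(x).\tag{10}$$

### B. The external potential

**Proposition 4.2.** *Let $u=g/x^2$, or let $u$ be given by (2) with $\Lambda\neq0$. If $H$ has a standard integral whose leading part is not a function of $\sum p_n^2$, then*
$$V=\tilde T+\tilde P,\tag{11}$$
*where $\tilde T$ is a $\Lambda$-trigonometric polynomial and $\tilde P$ is a polynomial.*

*Proof.* We may assume that $V$ is not a polynomial, so that (6) holds. Put $x=y+s$ and take the coefficient of $s^k$ in (6). Since
$$\frac{W(x)-W(y)}{x-y}=\int_0^1W'\big(\theta x+(1-\theta)y\big)\,d\theta,$$
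the term $-g/s$ of $w(s)$ contributes
$$-\frac g{k!}\,W^{(\nu+k+1)}(y)\int_0^1J(\theta,1-\theta)\,\theta^k\,d\theta.$$
The integral is nonzero for some $k$. The regular part of $w$ contributes only lower derivatives of $W$, with constant coefficients. So $W$ satisfies a nontrivial linear ODE with constant coefficients. If $u=g/x^2$, this ODE says that $W$ is a polynomial.

In general $W$ is a finite sum of terms $q_\lambda(y)e^{\lambda y}$ with polynomials $q_\lambda\ne0$, and (6) holds on $\mathbb C^2$. Let $0\neq\omega\in\Lambda$. By Lemma 4.1, applied along $x-y=\omega$, the difference $W(y+\omega)-W(y)$ is a polynomial. For $\lambda\ne0$ this forces $e^{\lambda\omega}=1$ and $q_\lambda$ constant. $\boxdot$

## V. Motion in complex time and the extra terms

It remains to restrict $T,P,\tilde T,\tilde P$. In this section coordinates, momenta and time are complex, and the integrals are no longer required to be standard.

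### A. Limits and periods

Let $F$ be an integral of degree at most $d$. By Lemma 3.1 and (4), the $x$-derivatives of order at most $k$ of the coefficients of $F_k$, $0\le k\le d$, satisfy a closed linear system of first order. Its coefficients are affine in the derivatives of $\mathcal V$. Hence $F$ is determined by finitely many data at one point, and it continues analytically along every path on which $\mathcal V$ is holomorphic.

Suppose that potentials $\mathcal V_R$ converge locally uniformly on a domain as $R\to\infty$, and that each has a space of such integrals of one fixed dimension. By compactness of the Grassmannian, a subsequence of these spaces converges to a space of integrals of the limit potential, of the same dimension. We can also rescale: $F(x_0+\rho x,p/\sqrt c)$ is an integral for the potential $c\,\mathcal V(x_0+\rho x)$. Both operations preserve involutivity.

Let $H$ have $r$ independent polynomial integrals. The polynomials in them of degree at most $d$ in $p$ form a space of dimension at least $\mathrm{const}\cdot d^{\,r}$. Fix $d$ so that this dimension exceeds $(2d+1)^{r-1}$. Any space $\mathcal A$ obtained from this one by rescalings and limits is called a *limit space*. The next statement plays the role of Ziglin's lemma [18].

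**Lemma 5.1.** *A limit space $\mathcal A$ contains $r$ independent functions. If $r=N$ and the integrals are in involution, any two functions that commute with $\mathcal A$ commute with each other.*

*Proof.* The leading parts of the elements of $\mathcal A$ span a space of dimension $\dim\mathcal A$, consisting of polynomials in $(x,p)$ of degree at most $2d$. Let $r'$ be the largest number of independent leading parts. Locally all the others are functions of these, so restriction to a suitable affine subspace of dimension $r'$ is injective. Thus $\dim\mathcal A\le(2d+1)^{r'}$, and $r'\ge r$. Functions with independent leading parts are independent. Finally, a function commuting with $N$ independent functions in involution is locally a function of them. $\boxdot$

Our obstruction is a form of Poincaré's method in complex time, as developed by Kozlov [17]. Let
$$\mathcal V_R=\mathcal V_R^0+\varepsilon_R\mathcal V_R^1,\qquad0\ne\varepsilon_R\to0,\tag{12}$$
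where $\mathcal V^0_R\to\mathcal V^0$ and $\mathcal V^1_R\to\mathcal V^1$ locally uniformly on a domain $\Omega$. Let $\mathcal A$ be a corresponding limit space.

**Lemma 5.2.** *Let $\mathcal C$ be a closed path in the $t$-plane. Suppose that, for an open set of initial data, the motion along $\mathcal C$ in the potential $\mathcal V^0$ stays in $\Omega$, and the motion in $\mathcal V^0_R$ returns to its initial data for all large $R$. Put*
$$M=\oint_{\mathcal C}\mathcal V^1(x(t))\,dt,$$
*computed along the motion in $\mathcal V^0$. Then $\{F,M\}$ is polynomial in $p$ for every $F\in\mathcal A$. It vanishes if the loops $x(t)$ are contractible in $\Omega$.*

*Proof.* By first-order perturbation theory, the flow of $\mathcal V_R$ along $\mathcal C$ is $\Psi_R=\mathrm{id}+\varepsilon_RX_M+o(\varepsilon_R)$, where $X_M$ is the Hamiltonian vector field of $M$. Let $F^R\to F$ be integrals for $\mathcal V_R$, and let $\tilde F^R$ be their continuations around the loop. Then $\tilde F^R\circ\Psi_R=F^R$. Hence $\{F,M\}$ is the limit of $(F^R-\tilde F^R)/\varepsilon_R$. These are polynomials in $p$ of bounded degree, and they vanish for a contractible loop. $\boxdot$

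### B. A family of closed paths

Suppose that $\mathcal V^0_R=A_R(q)+\tilde A_R(y)$ in orthonormal coordinates $(q,y)\in\mathbb C\times\mathbb C^{N-1}$. Suppose also that the limits $A,\tilde A$ fall under one of two cases, with $c\ne0$:

* *power case*: $A=cq^K$ with $K\ge5$, and $\tilde A$ is a polynomial; we put $s_0=1/K$;
* *exponential case*: $A=ce^{Kq}$ with $K>0$, and $\tilde A=0$; we put $s_0=0$.

Let $E$ and $\tilde E$ be the energies of $q$ and $y$ in the limit.

**Lemma 5.3.** (a) *There are a closed path $\mathcal C$ and an open set of initial data for which the motion in $A_R$ along $\mathcal C$ is closed for all large $R$. It stays in a simply connected region, away from $q=0$ in the power case. For the motion in $A$,*
$$\oint_{\mathcal C}A^\sigma dt=0,\qquad\oint_{\mathcal C}t\,A^\sigma dt\ne0,\tag{13}$$
*whenever $\sigma\notin\mathbb Z$, $-1<s_0+\sigma<1$ and $s_0+\sigma\neq-\frac12$.*

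(b) *Every polynomial integral of $E+\tilde E$ commutes with $E$.*

*Proof.* (a) Fix $E\neq0$ and parametrize $q$ by $A(q)=Ee^{i\theta}$. Let $c_0$ be the cycle on the energy curve that runs from the turning point $\theta=0$ to the turning point $\theta=2\pi$ and returns with the opposite momentum. Let $c_1$ be its image under $\theta\to\theta+2\pi$. Up to a nonzero factor independent of $j$, the integral of $A^\sigma dt$ over $c_j$ is $e^{2\pi ijs}B(s)$, where $s=s_0+\sigma$ and
$$B(s)=\int_0^{2\pi}\frac{e^{is\theta}\,d\theta}{\sqrt{1-e^{i\theta}}}=\frac{2\pi^{3/2}e^{i\pi s}}{\Gamma(1-s)\,\Gamma(\frac12+s)}.$$

The commutator $c_0c_1c_0^{-1}c_1^{-1}$, based at $\theta=2\pi$, takes zero total time, so it defines a closed path $\mathcal C$. The first formula in (13) is clear. For the second,
$$\oint_{\mathcal C}tA^\sigma dt=\oint_{c_0}dt\oint_{c_1}A^\sigma dt-\oint_{c_1}dt\oint_{c_0}A^\sigma dt.$$
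This is a nonzero multiple of $B(s_0)B(s_0+\sigma)(e^{2\pi i\sigma}-1)$, which does not vanish under the stated conditions.

Now take nearby initial data and the potential $A_R$. The trajectory along $\mathcal C$, completed by a short arc, is homotopic to a commutator on the nearby energy curve. The form $dt$ has zero integral over the completed curve and over $\mathcal C$, hence over the short arc. Since $t$ is a local coordinate, the trajectory is closed.

(b) An integral $F$ has entire coefficients, and it is polynomial in $y$. In the power case this follows from Lemma 3.1 and (4). In the exponential case $\partial_y$ maps integrals to integrals, and sufficiently many such derivatives lower the degree in $p$, so finitely many annihilate $F$.

Write $F=\sum\varphi_i(q,p_q)\psi_i(y,p_y)$ with the $\psi_i$ linearly independent. Then the vector $\varphi$ satisfies $\{\varphi,E\}=C\varphi$ for a constant matrix $C$. Going around $c_0$ gives $e^{t_0C}\varphi=\varphi$, where the period $t_0$ is a nonzero multiple of $E^{s_0-1/2}$. For generic $E$ this forces $C\varphi=0$. $\boxdot$

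Suppose that the motion of $y$ stays in a small ball for all $t$ in a disc containing $\mathcal C$. Then it is closed as well, and Lemma 5.2 gives $\{F,M\}=0$.

### C. The rational case

We prove Theorem 2.5. Its "if" part is in [4, 6]. By Proposition 4.2 we must exclude polynomials $V$ of degree $K\ge5$. The potential $R^{-K}\mathcal V(Rx)$ has the form (12), with
$$\mathcal V^0=c\sum_nx_n^K,\qquad\mathcal V^1=\sum_{n<m}(x_n-x_m)^{-2}.$$
Put $E_n=p_n^2/2+cx_n^K$. By Lemma 5.1 with $r=2$, the limit space contains an $F$ independent of $\sum E_n$. By Lemma 5.3(b), $F$ is locally a function of the $E_n$. The derivatives $F_{,n}=\partial F/\partial E_n$ are rational functions of $(x,p)$ and are not all equal. Relabelling, we may assume $F_{,2}\not\equiv F_{,1}$.

Take $q=x_1$. Let $x_2,\dots,x_N$ be small and distinct, with much smaller momenta. Then
$$M=\sum_{n\ge2}M_n,\qquad M_n=\oint_{\mathcal C}\frac{dt}{(x_1-x_n)^2}.$$
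Each $M_n$ is invariant under time translation, so it commutes with $E_1+E_n$. Hence
$$0=\{M,F\}=\sum_{n\ge2}(F_{,n}-F_{,1})\{M_n,E_n\}.$$
Taking the bracket with $E_2$ gives $\{\{M_2,E_2\},E_2\}=0$.

The function $M_2$ is holomorphic for $(x_2,p_2)$ near the origin. On a small cycle $c_0$ of the second particle, $\{M_2,E_2\}$ is constant and has zero time integral. The period of this cycle is not zero, so $\{M_2,E_2\}=0$.

Now expand in the initial values $(x_2,p_2)$. The second particle moves freely up to terms of degree $K-1$. So the part of $M_2$ of degree $j=K-3\ge2$ is
$$(j+1)\oint_{\mathcal C}(x_2+p_2t)^j\,x_1(t)^{1-K}dt,$$
and it must be annihilated by $p_2\,\partial/\partial x_2$. Its coefficient of $x_2^{j-1}p_2$ must then vanish, that is, $\oint t\,x_1^{1-K}dt=0$. This contradicts (13), because here $\sigma=1/K-1$ and $s_0+\sigma=2/K-1\in(-1,-\frac12)$. Theorem 2.5 is proved.

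### D. The periodic cases

Let $N\ge3$ and let $H$ be integrable. If $\Lambda=0$ we are on the line, and Proposition 2.4 and Theorem 2.5 give case (i). From now on $\Lambda\neq0$, and (2) and (11) hold.

*Step 1: the polynomial terms.* Put $\mathcal P=\sum_{n<m}P(x_n-x_m)+\sum\tilde P(x_n)$. On the line $P$ is constant. On the circle $\tilde P$ is constant, and $P$ has even degree by (10).

Suppose that $\mathcal P$ has degree $K\ge2$. In both geometries its top part $\mathcal P_K$ is not a function of $\sum x_n$. So there is $x^*\in\Lambda^N$ such that the components of $\kappa=\partial_x\mathcal P_K(x^*)$ are not all equal. For integers $R\to\infty$ and $\rho=R^{-(K-1)/3}$,
$$\rho^2\big[\mathcal V(Rx^*+\rho x)-\mathcal P(Rx^*)\big]\longrightarrow\kappa\cdot x+g\sum_{n<m}(x_n-x_m)^{-2}.$$
A further dilation gives (12), with $\mathcal V_R^0=\kappa\cdot x$ and $\mathcal V^1=\sum_{n<m}(x_n-x_m)^{-2}$. The unperturbed motion is polynomial in $t$, so it is closed along every closed path.

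Write $x_{nm}=x_n-x_m$, and likewise for $p$ and $\kappa$. If $\kappa_{nm}\neq0$, let $\mathcal C$ encircle one zero of $x_{nm}(t)$ and no other collision time. The residue theorem gives
$$M=2\pi i\,\kappa_{nm}\,\mathcal E_{nm}^{-3/2},\qquad \mathcal E_{nm}=p_{nm}^2+2\kappa_{nm}x_{nm}.$$
Since $\mathcal E_{nm}$ is not a square, $\{F,M\}$ is polynomial in $p$ only if $\{F,\mathcal E_{nm}\}=0$. By Lemma 5.2, $\mathcal E_{nm}$ commutes with the limit space.

As $N\ge3$, some component of $\kappa$ differs from two others, say $\kappa_{12}\kappa_{13}\ne0$. But
$$\{\mathcal E_{12},\mathcal E_{13}\}=4(\kappa_{12}p_{13}-\kappa_{13}p_{12})\ne0,$$
contradicting Lemma 5.1. Hence $P$ is constant and $\tilde P=bx$, with $b=0$ on the circle. If $\Lambda$ is a lattice, this is case (iv).

*Step 2: the trigonometric terms.* In the remaining case we rescale so that $\Lambda=2\pi i\mathbb Z$. Then
$$u=\frac{g\,e^{-x}}{(1-e^{-x})^2}+T,\qquad V=\tilde T+bx.$$
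Let $L$ and $K$ be the highest positive powers of $e^x$ in $T$ and $\tilde T$, or $0$ if there are none. We exclude three possibilities.

* If $K>L\ge1$, put $x_1=q+R$ and $y=(x_2,\dots,x_N)$, and multiply by $e^{-KR}$. This gives (12), with $\mathcal V^0=A=ce^{Kq}$ and $\mathcal V^1=e^{Lq}\sum_{n\ge2}e^{-Lx_n}$. Put $\sigma=L/K$.

* If $L=0$ and $K\ge3$, the same rescaling gives $\mathcal V^1=e^{-q}\sum_{n\ge2}e^{x_n}$. Put $\sigma=-1/K$.

* If $L\ge\max(K,1)$, the limit $x_1\to\infty$ gives the potential $e^{Lx_1}\big(\sum_{n\ge2}e^{-Lx_n}+c'\big)$. Sending $x_2\to-\infty$ then gives (12), with $\mathcal V^0=A=e^{L(x_1-x_2)}$ and $\mathcal V^1=e^{Lx_1}\big(\sum_{n\ge3}e^{-Lx_n}+c'\big)$. Put $q=(x_1-x_2)/\sqrt2$ and $\sigma=\frac12$.

Each time we are in the exponential case, $\sigma$ satisfies the conditions of Lemma 5.3, and $\mathcal V^1=A^\sigma h(y)$ with $h$ not affine. For small $p_y$ we have $M=\oint A^\sigma h(y+tp_y)\,dt$, so
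$$\{M,E\}=-\{M,\tilde E\}=-(p_y\cdot\partial_y)^2h\;\oint_{\mathcal C}tA^\sigma dt+O(p_y^3)\ne0.$$
But $M$ and $E$ both commute with the limit space, by Lemmas 5.2 and 5.3(b). This contradicts Lemma 5.1.

Thus $T=0$, since $T$ is even, and $K\le2$. The reflection $x\to-x$ gives the same bound for the negative powers of $e^x$ in $\tilde T$.

*Step 3: the linear term.* It remains to exclude that $b\neq0$ and $\tilde T\ne0$. The forces are periodic. So the fundamental group of $(\mathbb C/2\pi i\mathbb Z)^N$, with the collisions removed, acts on polynomial integrals by analytic continuation. Each element $\gamma$ adds a constant to $H$. It acts on leading parts, which are polynomials in $x$, by a translation. The loop $\tau$ that shifts all particles together by $2\pi i$ is central, and $\tau H=H+2\pi iNb$.

Choose an integral $F\notin\mathbb C[H]$ of least degree, and among these one whose leading part has least degree in $x$. Then $\gamma F-F\in\mathbb C[H]$ for all $\gamma$. On $\mathbb C[H]$ the operator $\tau-1$ is surjective, with kernel $\mathbb C$. Subtracting a polynomial in $H$ from $F$, we may therefore assume $\tau F=F$. Then every $\gamma F-F$ is $\tau$-invariant, hence constant.

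Among the integrals outside $\mathbb C[H]$ for which every $\gamma F-F$ is constant, take one of least degree $d\ge1$. Its leading part $f$ is periodic, hence independent of $x$. By Proposition 3.3(a), $\alpha\cdot p$ divides $\partial_\alpha f$ for all $\alpha=e_n$ and $\alpha=e_n-e_m$. If $d=2$, this forces $f=c\sum p_n^2$, and $F-2cH$ would have lower degree. So $d\ne2$, and $F_{d-2}$ is single-valued and periodic.

Average (4), with $k=d-2$, over a torus $x+i[0,2\pi]^N$ with real, distinct $x_n$. This gives $b\sum_n\partial f/\partial p_n=0$. Each $\partial f/\partial p_n$ is therefore invariant under a common shift of all momenta. Since it vanishes for $p_n=0$, it vanishes identically. This contradicts $d\geq 1$.

Only cases (ii) and (iii) remain, and the proof of Theorem 2.1 is complete.

## VI. Outlook

Standard integrals were needed only to reach the forms (2) and (11). Section V therefore also shows, for instance, that the hyperbolic model of $N\ge3$ particles in a harmonic trap has no complete commuting set of polynomial integrals of any kind.

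We do not know whether Theorem 2.1 holds for arbitrary polynomial integrals. In Theorem 2.5 the hypothesis cannot simply be dropped: for $N=2$ and $V=1/x^2$ the problem separates in polar coordinates, with an integral that is not standard.

Three other directions remain open. The first is that of confining pair potentials, which Proposition 2.4 reduces to the family (2). The second is the quantum problem, where special values of $g$ may allow further models. The third is the analogous classification for arbitrary velocity-dependent pair forces, a class that contains both the goldfish and the Ruijsenaars–Schneider models.
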